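# Optimal Order-of-Addition Designs with a Quadratic Number of Runs

Claude

*Autonomous unpublished manuscript*

*Abstract*: The pairwise order model for $m$ components has $m(m-1)/2+1$ parameters, so no design with fewer runs can be as efficient as the full design. We show that this bound has the right order of magnitude. For every $m$, a closed-form construction gives a design with at most $12(m-1)^2$ runs whose moment matrix equals that of the full design, and $3m^2$ runs suffice when $m$ is a power of two. These designs are optimal under the $D$-, $A$- and $E$-criteria, among others, and can be blocked orthogonally. The main ingredient is a set of fewer than $6m$ orders in which every three components occur equally often in each relative order. The results also determine the order of magnitude of the smallest perfect sequence covering arrays of strengths three and four.

## 1. Introduction

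This paper asks how many of the $m!$ orders of $m$ components must be tested if all pairwise order effects are to be estimated with full efficiency. The model for these effects is due to Van Nostrand (1995). Voelkel (2019) introduced order-of-addition orthogonal arrays, which are the fractions having the same moment matrix as the full design. Peng et al. (2019) proved that this moment matrix is optimal under a wide class of criteria. Their Theorem 3, with its extension to odd $m$, attains it in $m!/\lfloor m/2\rfloor!$ runs, and they called for optimal designs of smaller size.

Smaller arrays were later constructed by Chen et al. (2020) and Zhao et al. (2022), and arrays with few components were enumerated by Schoen and Mee (2023). Georgiou et al. (2026) give a recent account. For large $m$, the best bound known to us comes from another literature. Tarui et al. (2003) constructed $O(m^3\log^6 m)$ orders in which every four components occur equally often in each relative order, and any such family is an order-of-addition orthogonal array. For the corresponding problem with three components they needed $O(m\log^2 m)$ orders, and the construction of Yuster (2021) needs $m(\log m)^{1+o(1)}$. Families of this kind are called rankwise independent, or perfect sequence covering arrays; see Iurlano (2023). Yuster (2020) proved a linear lower bound in the case of three components and asked for the true order of magnitude.

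We show that the smallest order-of-addition orthogonal array has $\Theta(m^2)$ runs. The argument has two steps. In § 3 a Hadamard matrix reduces the problem to one about triples of components. In § 4 that problem is solved with a linear number of orders, which answers Yuster's question. The optimal designs follow in § 5, where we also show that divisibility by 12 is the only restriction on the run size beyond a constant multiple of $m^3$. Proofs are collected in the appendix.

## 2. Model formulation

Let $m\ge3$. A treatment $a=a_1\ldots a_m$ is a permutation of the components $1,\ldots,m$. For distinct $i$ and $j$, put $z_{ij}(a)=1$ if $i$ precedes $j$ in $a$, and $z_{ij}(a)=-1$ otherwise, so that $z_{ji}=-z_{ij}$. Under the pairwise order model, the responses are uncorrelated with a common variance, and treatment $a$ has mean

$$\tau(a)=\beta_0+\sum_{i<j}z_{ij}(a)\beta_{ij}=x(a)^T\beta. \tag{1}$$

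Here $x(a)$ and $\beta$ are $p\times1$, with $p=m(m-1)/2+1$.

A design $d$ is a list of treatments, with repetitions allowed. Write $E_d$ for the average over its runs and $M(d)=E_d(xx^T)$ for its moment matrix. Let $M_0$ be the moment matrix of the full design. We call $d$ *fully efficient* if $M(d)=M_0$, that is, if

$$E_d(z_{ij})=0,\qquad E_d(z_{ij}z_{ik})=1/3,\qquad E_d(z_{ij}z_{kl})=0 \tag{2}$$

for all distinct $i,j,k,l$. These designs are exactly Voelkel's arrays of strength two.

The name is justified by Theorems 1 and 2 of Peng et al. (2019). They show that $M_0$ is nonsingular and that, among the moment matrices of all design measures, it maximizes every concave criterion $\phi$ that is invariant under signed permutations of the coordinates. This covers the $D$-, $A$-, $E$- and $MS$-criteria. They also note that no other moment matrix attains the optimal $D$-, $A$- or $MS$-value.

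Let $N(m)$ be the smallest run size of a fully efficient design. Since $M_0$ has rank $p$,

$$N(m)\ge m(m-1)/2+1. \tag{3}$$

Two other kinds of balance will be needed. A design is *$t$-balanced* if every $t$ components occur equally often in each of their $t!$ relative orders. It is *last-balanced* if, for every three components, each of them is the last of the three in exactly one third of the runs. Every 3-balanced design is last-balanced, and every 4-balanced design is fully efficient.

## 3. Reduction to triples of components

The last condition in (2) involves four components and accounts for most of the constraints. It can be met automatically by building each run from the inside outwards.

For illustration, let $m=4$ and take the last-balanced design $\{2341,\,1342,\,1243\}$. Read one of its orders from left to right and write down the first component. Then attach each later component at the right end or the left end, according as the next sign in a given row of signs is $+$ or $-$. Four rows of signs give the following 12 runs, which satisfy (2).

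| Signs | From 2341 | From 1342 | From 1243 |
|---|---|---|---|
| $+\,+\,+$ | 2341 | 1342 | 1243 |
| $+\,-\,-$ | 1423 | 2413 | 3412 |
| $-\,+\,-$ | 1324 | 2314 | 3214 |
| $-\,-\,+$ | 4321 | 4312 | 4213 |

In general, a *sign array* is an $n\times(m-1)$ matrix $H$ with entries $\pm1$, whose columns are mutually orthogonal and have zero sums. Any $m-1$ nonconstant columns of a normalized Hadamard matrix of order $n\ge m$ form a sign array.

Given an order $b=b_1\ldots b_m$ and a row $(\eta_2,\ldots,\eta_m)$ of $H$, start with $b_1$. For $r=2,\ldots,m$, attach $b_r$ at the right end if $\eta_r=1$ and at the left end if $\eta_r=-1$. This way of growing an order is familiar from single-peaked preferences. Let $d*H$ consist of the runs so obtained from all runs $b$ of $d$ and all rows of $H$.

**Theorem 1**. *The design $d*H$ is fully efficient if and only if $d$ is last-balanced. Moreover, every $z_{ij}$ sums to zero over the $n$ runs that arise from any one run of $d$.*

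Thus a last-balanced design with $O(m)$ runs will yield a fully efficient design with $O(m^2)$ runs.

## 4. Balanced designs for triples

Let $F=\{0,1\}$, with arithmetic modulo 2. For $x=(x_1,\ldots,x_L)\in F^L$, write $x^-=(x_2,\ldots,x_L)$, and let $[x]$ be the integer $1+x_1+2x_2+\cdots+2^{L-1}x_L$. Both the components and the positions in a run will be indexed by $F^L$ in this way.

Consider first $L=2$. Put component $[x]$ in position $[(x_2+\theta_2,\;x_1+\theta_1x_2+\theta_3)]$, and let $\theta_1,\theta_2,\theta_3$ range over $F$. This gives the eight runs

$$1324,\quad 3142,\quad 2413,\quad 4231,\quad 1423,\quad 4132,\quad 2314,\quad 3241.$$

Using position $[(x_1+\theta_1,\;x_2+\theta_2)]$ instead gives the four runs

$$1234,\quad 2143,\quad 3412,\quad 4321.$$

Neither set is 3-balanced, but their union is.

To extend this, define linear maps $T_L$ and $U_L$ of $F^L$, depending on binary parameters $\theta_1,\theta_2,\ldots$. Let $T_1$ and $U_1$ be the identity, and for $L\ge2$ put

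$$U_Lx=(x_1,\;T_{L-1}x^-), \tag{4}$$

$$T_Lx=(u,\;x_1+\theta_1u_1+\cdots+\theta_{L-1}u_{L-1}),\qquad\text{where } u=U_{L-1}x^-. \tag{5}$$

For example,

$$U_3x=(x_1,\;x_3,\;x_2+\theta_1x_3),\qquad T_3x=(x_2,\;x_3,\;x_1+\theta_1x_2+\theta_2x_3).$$

By induction, all these maps are bijections. Let $d_L$ be the design on $2^L$ components that consists of the following runs.

(i) For each $(\theta_1,\ldots,\theta_{L+1})\in F^{L+1}$, the run with component $[x]$ in position $[T_Lx+(\theta_2,\ldots,\theta_{L+1})]$.

(ii) For each $(\theta_1,\ldots,\theta_L)\in F^L$, the run with component $[x]$ in position $[U_Lx+(\theta_1,\ldots,\theta_L)]$.

**Theorem 2**. *For every $L\ge2$, the design $d_L$, which has $3\times2^L$ runs, is 3-balanced.*

A linear map of binary digits followed by a shift is a standard device for scrambling digital nets (Matoušek, 1998). The point of (4) and (5) is that the same $L+1$ bits serve at every level of the recursion. This introduces a bias, but the biases of the runs in (i) and in (ii) cancel exactly. By comparison, the affine plane recursions of Tarui et al. (2003) and Yuster (2020) lose a constant factor at each step, which is the source of their logarithmic terms.

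Deleting components from all runs preserves 3-balance. So, if $K=2^L$ is the smallest power of two with $K\ge m$, we obtain a 3-balanced design on $m$ components with $3K\le6(m-1)$ runs.

## 5. Optimal fractional designs

Throughout this section $K$ is as just defined. Combining §§ 3 and 4 gives the main result.

**Theorem 3**. *Let $m\ge3$, and let $n\ge m$ be the order of a Hadamard matrix. Then there is a fully efficient design $d^*$ with $3Kn$ runs. It is $\phi$-optimal among all designs of its size, for every concave and signed permutation invariant criterion $\phi$. In particular,*

$$m(m-1)/2+1\;\le\;N(m)\;\le\;3K^2\;\le\;12(m-1)^2,$$

*and $N(m)\le3m^2$ when $m$ is a power of two.*

The table compares $d^*$, for the smallest choice of $n$, with the fraction of Peng et al. (2019).

| $m$ | Lower bound (3) | Runs in $d^*$ | $m!/\lfloor m/2\rfloor!$ |
|---|---|---|---|
| 8 | 29 | 192 | 1680 |
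| 12 | 67 | 576 | 665280 |
| 16 | 121 | 768 | $5.2\times10^{8}$ |
| 20 | 191 | 1920 | $6.7\times10^{11}$ |
| 32 | 497 | 3072 | $1.3\times10^{22}$ |
| 64 | 2017 | 12288 | $4.8\times10^{53}$ |

For small $m$, special arrays do better. For instance, 48 runs suffice for $m=9$ (Tsai, 2025) and 240 runs for $m=10$ (Georgiou et al., 2026).

By the last part of Theorem 1, $d^*$ splits into $3K$ blocks of size $n$, in each of which every $z_{ij}$ sums to zero. Adding block effects to (1) therefore causes no loss of information on the $\beta_{ij}$.

The foldover of a design consists of its runs together with their reverses. Mee (2020) showed that folding over protects the pairwise order effects against two-factor interactions. Here it also gives 4-balance. Following Yuster (2020), let $t!\,g(m,t)$ be the smallest run size of a $t$-balanced design.

**Corollary 1**. *For $m\ge4$, the foldover of $d^*$ is 4-balanced, and*

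$$m/6\le g(m,3)\le m-1,\qquad m(m-3)/48\le g(m,4)\le(m-1)^2.$$

The lower bounds are those of Yuster (2020). Hence $g(m,3)=\Theta(m)$ and $g(m,4)=\Theta(m^2)$.

We turn to other run sizes. For $m\ge4$, the run size of a fully efficient design must be a multiple of 12 (Voelkel, 2019). This condition is eventually sufficient, with a polynomial threshold.

**Theorem 4**. *There is an absolute constant $C$ such that the following hold for all $m\ge4$.*

(a) *A fully efficient $N$-run design exists whenever $N\ge Cm^2$ and $12K$ divides $N$.*

(b) *For $N\ge Cm^3$, a fully efficient $N$-run design exists if and only if 12 divides $N$.*

The run sizes in (a) are less than $24m$ apart. So for any $N\ge Cm^2+24m$, adding fewer than $24m$ arbitrary runs to one of these designs gives an $N$-run design $d$ for which $M(d)-(1-24m/N)M_0$ is nonnegative definite. Its $D$-, $A$- and $E$-efficiencies are at least $1-24m/N$.

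## 6. Discussion

Theorem 3 settles the order of magnitude of $N(m)$, but not the constant. It also remains open whether $Cm^3$ can be replaced by $Cm^2$ in Theorem 4(b). By the proof, it would be enough to find, for each residue modulo $K$, a last-balanced design with $3Q$ runs, where $Q=O(m)$ has that residue.

Our results concern model (1). Peng et al. (2019) also study tapered models, in which $z_{ij}(a)$ is multiplied by $c_h$ when $i$ and $j$ are at distance $h$ in $a$, with $1=c_1\ge\cdots\ge c_{m-1}\ge0$. No design of quadratic size can be fully efficient under all of these.

**Proposition 1**. *A design that has the same moment matrix as the full design under every tapered model has at least $m(m-1)(m-2)/4$ runs.*

We make no claim that $d^*$ is even nearly efficient under strong tapering. When $m=K$, components 1 and 2 are adjacent in at least one sixth of its runs, against a proportion $2/m$ in the full design. It would be useful to have designs of quadratic size that are fully efficient under (1) and also spread adjacencies evenly.

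## Appendix

### Proof of Theorem 1

Fix a run $b$ of $d$, and consider the $n$ runs obtained from it. Suppose that $j=b_r$ and that $i$ comes before $j$ in $b$. Then $i$ is already in place when $j$ is attached, so $z_{ij}=\eta_r$ and $z_{ji}=-\eta_r$. Thus, over these $n$ runs, each $z_{ij}$ is up to sign the column of $H$ belonging to whichever of $i$ and $j$ comes later in $b$.

It follows that $z_{ij}$ sums to zero. Disjoint pairs use different columns, so $z_{ij}z_{kl}$ also sums to zero for distinct $i,j,k,l$.

Finally, $z_{ij}$ and $z_{ik}$ use the same column if and only if $i$ is the last of $i,j,k$ in $b$, and in that case they are equal. So $z_{ij}z_{ik}$ has average 1 if $i$ is the last of the three, and average 0 otherwise. Hence $E_{d*H}(z_{ij}z_{ik})$ is the proportion of runs of $d$ in which $i$ is the last of $i,j,k$. The result follows from (2). □

### Proof of Theorem 2

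Regard $\theta_1,\theta_2,\ldots$ as independent and uniform on $F$. Say that a quantity or event is *known at time $j$* if it is a function of $\theta_1,\ldots,\theta_j$. At time 0 this means that it is nonrandom. The *height* $\rho(u)$ of a binary vector $u$ is the largest $j$ with $u_j=1$, and $\rho(0)=0$.

**Lemma A.1**. *Let $x\in F^L$ and $1\le j\le L$.*

(a) *The coordinates $(T_Lx)_j$ and $(U_Lx)_j$ are known at time $j-1$.*

(b) *The event $\rho(U_Lx)\le j$ is known at time $j-1$, and the event $\rho(T_Lx)\le j$ is known at time $j$.*

*Proof.* The maps are linear bijections, so the events in (b) with $j=0$ both say that $x=0$, and are nonrandom. We use induction on $L$, the case $L=1$ being trivial.

By (4), $(U_Lx)_1=x_1$ and $(U_Lx)_j=(T_{L-1}x^-)_{j-1}$ for $j\ge2$. Also, $\rho(U_Lx)\le j$ if and only if $\rho(T_{L-1}x^-)\le j-1$. This gives both claims for $U_L$.

Now let $u=U_{L-1}x^-$. Since $u_j$ is known at time $j-1$, part (a) for $T_L$ follows from (5). For $j<L$, we have $\rho(T_Lx)\le j$ if and only if

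$$\rho(u)\le j\quad\text{and}\quad x_1+\theta_1u_1+\cdots+\theta_ju_j=0,$$

and both conditions are known at time $j$. For $j=L$ the event is certain. □

A *line* is a set $W$ of three distinct nonzero vectors with sum zero. If $r$ is the greatest height in $W$, then exactly two members have $r$th coordinate 1. So two members have height $r$, and the third has smaller height. Call the third the *low* member. For a linear bijection $R$, call $w\in W$ *$R$-low* if $Rw$ is the low member of the line $RW$.

**Lemma A.2**. *Let $W$ be a line in $F^L$ whose low member $w^*$ has height $i$. For $w\in W$, put $\delta=2/3$ if $w=w^*$, and $\delta=-1/3$ otherwise. Then*

$$\mathrm{pr}(w\text{ is }U_L\text{-low})=\tfrac13+(-\tfrac12)^{i-1}\delta,\qquad \mathrm{pr}(w\text{ is }T_L\text{-low})=\tfrac13+(-\tfrac12)^{i}\delta.$$

*Proof.* We use induction on $L$. There are no lines when $L=1$, so let $L\ge2$.

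For $x\in F^L$, write $r(x)=\rho(U_{L-1}x^-)$, and let $f(x)$ be the last coordinate of $T_Lx$. The map $f$ is linear. By Lemma A.1 and (5), the following holds for $1\le r\le L-1$.

(∗) The events $r(x)=r$ and $r(x)>r$ are known at time $r-1$. On the first of them, $f(x)$ equals $\theta_r$ plus a quantity known at time $r-1$.

*Case $i=1$.* Here $w^*=e=(1,0,\ldots,0)$. Since $U_Le=e$, the vector $e$ is always $U_L$-low, which is the first formula.

Since $T_Le=(0,\ldots,0,1)$, the vector $e$ is never $T_L$-low. The other two members are of the form $w$ and $w+e$, with $w^-\ne0$. Their values of $f$ differ, and the one with $f=0$ is $T_L$-low. Conditioning on $r(w)$ and using (∗) shows that $f(w)$ is uniform on $F$. So each of these two members is $T_L$-low with probability $1/2$, which is the second formula.

*Case $i\ge2$.* The map $x\mapsto x^-$ takes $W$ to a line $W^-$ in $F^{L-1}$ and lowers every height by one. For $x\in W$, (4) gives $\rho(U_Lx)=1+\rho(T_{L-1}x^-)$. The first formula therefore follows from the second formula for $W^-$.

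Let $\hat w$ be the member of $W$ whose image in $W^-$ is $U_{L-1}$-low. By the first formula for $W^-$,

$$\mathrm{pr}(\hat w=w)=\tfrac13+(-\tfrac12)^{i-2}\delta. \tag{A.1}$$

We claim that the restriction of $f$ to $W$ is independent of $\hat w$. Fix distinct $w,w'\in W$ and $\alpha,\alpha'\in F$. The event $\hat w=w$ is the event $r(w)<r(w')$. For $r<r'$, the event $\{r(w)=r,\ r(w')=r',\ f(w)=\alpha\}$ is known at time $r'-1$. Hence (∗), applied to $w'$, gives

$$\mathrm{pr}\{r(w)=r,\ r(w')=r',\ f(w)=\alpha,\ f(w')=\alpha'\}=\tfrac12\,\mathrm{pr}\{r(w)=r,\ r(w')=r',\ f(w)=\alpha\}.$$

Sum over $r'>r$. The event $\{r(w)=r,\ r(w')>r\}$ is known at time $r-1$, so (∗), applied to $w$, gives another factor $1/2$. Summing over $r$, we obtain

$$\mathrm{pr}\{\hat w=w,\ f(w)=\alpha,\ f(w')=\alpha'\}=\tfrac14\,\mathrm{pr}(\hat w=w).$$

Thus, independently of $\hat w$, the four possible restrictions of the linear map $f$ to $W$ are equally likely. One of them vanishes on all of $W$, and then $\hat w$ is $T_L$-low. Each of the other three vanishes at exactly one member of $W$, a different member in each case, and that member is then $T_L$-low. By (A.1),

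$$\mathrm{pr}(w\text{ is }T_L\text{-low})=\tfrac14+\tfrac14\,\mathrm{pr}(\hat w=w)=\tfrac13+(-\tfrac12)^{i}\delta.\qquad\square$$

To finish the proof of Theorem 2, choose a run of $d_L$ uniformly at random, and identify component $[x]$ with $x$. With probability $2/3$ the run is of type (i), and we put $R=T_L$ and $s=1$. Otherwise we put $R=U_L$ and $s=0$. Given the type, the relevant $\theta_j$ are independent and uniform, and $x$ has position $[Rx+(\theta_{1+s},\ldots,\theta_{L+s})]$. By Lemma A.2, each member $w$ of each line satisfies

$$\mathrm{pr}(w\text{ is }R\text{-low})=\tfrac13+\left\{\tfrac23(-\tfrac12)^i+\tfrac13(-\tfrac12)^{i-1}\right\}\delta=\tfrac13. \tag{A.2}$$

Now condition on the type. For distinct $x$ and $y$, the most significant digit in which their positions differ is digit $j=\rho\{R(x+y)\}$, and

$$z_{xy}=(-1)^{(Rx)_j+\theta_{j+s}}. \tag{A.3}$$

For each fixed $j$, Lemma A.1 shows that both $(Rx)_j$ and the event $\rho\{R(x+y)\}=j$ are known at time $j+s-1$. Hence $z_{xy}$ has mean zero.

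Next let $x,y,v$ be distinct, so that $\{x+y,\ x+v,\ y+v\}$ is a line. If $y+v$ is $R$-low, then $R(x+y)$ and $R(x+v)$ have the same height, and $z_{xy}z_{xv}=1$ by (A.3).

If $x+y$ is $R$-low, then $R(x+y)$ and $R(x+v)$ have heights $j<j'$. Fix $j$ and $j'$. The event that these are the heights is known at time $j'+s-1$, and so is the value of $z_{xy}$ on that event. On the same event, changing $\theta_{j'+s}$ changes the sign of $z_{xv}$. So this case contributes zero to the mean of $z_{xy}z_{xv}$. The same is true when $x+v$ is $R$-low.

Averaging over the type and using (A.2), we get

$$E(z_{xy})=0,\qquad E(z_{xy}z_{xv})=\mathrm{pr}(y+v\text{ is }R\text{-low})=1/3.$$

The relative order $y,x,v$ has indicator $(1-z_{xy})(1+z_{xv})/4$, whose mean is therefore $1/6$. Since $x,y,v$ were arbitrary, $d_L$ is 3-balanced. □

### Proof of Theorem 3 and Corollary 1

Let $d'$ be obtained from $d_L$, where $K=2^L$, by deleting the components greater than $m$. By Theorem 2 it is 3-balanced, and hence last-balanced. Let $H$ be a sign array taken from the Hadamard matrix of order $n$. By Theorem 1, $d^*=d'*H$ is fully efficient, and it has $3Kn$ runs. Its optimality follows from the result quoted in § 2. The bounds follow from (3) and the choice $n=K$, since $K\le2(m-1)$.

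For the corollary, the relative order $i,j,k,l$ has indicator

$$(1+z_{ij})(1+z_{jk})(1+z_{kl})/8.$$

Reversing a run changes the sign of every $z_{ij}$. So, over the foldover of $d^*$, the terms of odd degree have mean zero, and those of degree two have the means given by (2). The indicator therefore has mean $(1-1/3-1/3+0)/8=1/24$. Taking $n=K$, we conclude that

$$g(m,3)\le 3K/6\le m-1,\qquad g(m,4)\le6K^2/24\le(m-1)^2.\qquad\square$$

### Proof of Theorem 4

We use two published results. A Hadamard matrix of order $2(q+1)$ exists for every odd prime $q$ (Paley, 1933). For any fixed $\gamma>11/20$, every sufficiently large odd integer $k$ is a sum of three primes, each within $k^\gamma$ of $k/3$ (Matomäki et al., 2017).

**Lemma A.3**. *There is an absolute integer constant $C_0$ such that a sign array with $4t$ rows and $m-1$ columns exists for every integer $t\ge C_0m$.*

*Proof.* If $C_0$ is large enough, then $2t-3=q_1+q_2+q_3$ for primes satisfying $q_i\ge(2t-3)/4\ge m$. Stack three sign arrays taken from Hadamard matrices of orders $2(q_i+1)$. The result is a sign array with $2(q_1+q_2+q_3+3)=4t$ rows. □

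Put $t_0=C_0m$. Applying Theorem 1 to $d'$ gives a fully efficient design with $12Kt$ runs for every $t\ge t_0$. Since $K<2m$, this proves (a).

For necessity in (b), note that by (2) a proportion $1/4$ of the runs have $z_{12}=z_{34}=1$, and a proportion $1/6$ have $z_{12}=z_{23}=1$.

For sufficiency, relabel the components so that $d'$ contains the run $12\ldots m$. Take $m-3$ copies of $d'$, and remove one occurrence of this run from each copy. Then add the $m$ runs obtained from $12\ldots m$ by moving one component to the end. Call the result $d''$.

Let $i<j<k$. In the reduced copies, $i$, $j$ and $k$ are the last of the three in $(m-3)K$, $(m-3)K$ and $(m-3)(K-1)$ runs, respectively. In the added runs the corresponding counts are $1$, $1$ and $m-2$. So $d''$ is last-balanced, with $3Q$ runs, where $Q=(m-3)K+1$.

Given $N=12N'$, choose $t\equiv N'\pmod K$ with $t_0\le t<t_0+K$. Since $Q\equiv1\pmod K$, the number $t'=(N'-Qt)/K$ is an integer. It is at least $t_0$ provided that

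$$N'\ge Q(t_0+K)+Kt_0,$$

and the right side is $O(m^3)$. By Theorem 1 and Lemma A.3, $d''$ and $d'$ yield fully efficient designs with $12Qt$ and $12Kt'$ runs. Their union is fully efficient and has $N$ runs. □

### Proof of Proposition 1

Under a tapered model, the entry of the moment matrix belonging to $\beta_{12}$ and $\beta_{13}$ is a polynomial in $c_2,\ldots,c_{m-1}$. The admissible values of these variables form a set with nonempty interior. So this polynomial must be the same for the given design as for the full design.

The monomial $c_{m-1}=c_1c_{m-1}$ arises from exactly those runs in which the distances from component 1 to components 2 and 3 are $1$ and $m-1$, in either order. In such a run component 1 is at an end, so $z_{12}z_{13}=1$. The coefficient of $c_{m-1}$ is therefore the proportion of such runs. In the full design it equals $4/\{m(m-1)(m-2)\}$, whereas a positive proportion in an $N$-run design is at least $1/N$. □

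## References

Chen, J., Mukerjee, R. and Lin, D. K. J. (2020). Construction of optimal fractional order-of-addition designs via block designs. *Statist. Probab. Lett.* **161**, 108728.

Georgiou, S. D., Evangelaras, H. and Stylianou, S. (2026). Exact optimality and foldover designs in order-of-addition experiments. arXiv:2611.08793.

Iurlano, E. (2023). Growth of the perfect sequence covering array number. *Des. Codes Cryptogr.* **91**, 1487–1494.

Matomäki, K., Maynard, J. and Shao, X. (2017). Vinogradov's theorem with almost equal summands. *Proc. Lond. Math. Soc.* **115**, 323–347.

Matoušek, J. (1998). On the $L_2$-discrepancy for anchored boxes. *J. Complexity* **14**, 527–556.

Mee, R. W. (2020). Order-of-addition modeling. *Statist. Sinica* **30**, 1543–1559.

Paley, R. E. A. C. (1933). On orthogonal matrices. *J. Math. Phys.* **12**, 311–320.

Peng, J., Mukerjee, R. and Lin, D. K. J. (2019). Design of order-of-addition experiments. *Biometrika* **106**, 683–694. Theorem numbers refer to the arXiv version of May 2018.

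Schoen, E. D. and Mee, R. W. (2023). Order-of-addition orthogonal arrays to study the effect of treatment ordering. *Ann. Statist.* **51**, 1877–1894.

Tarui, J., Itoh, T. and Takei, Y. (2003). A nearly linear size 4-min-wise independent permutation family by finite geometries. *Lecture Notes in Comput. Sci.* **2764**, 396–408.

Tsai, S.-F. (2025). Characterizing and comparing order-of-addition orthogonal arrays. *Statist. Sinica*, doi:10.5705/ss.202024.0191.

Van Nostrand, R. C. (1995). Design of experiments where the order of addition is important. *ASA Proc. Sect. Phys. Eng. Sci.*, 155–160.

Voelkel, J. G. (2019). The design of order-of-addition experiments. *J. Qual. Technol.* **51**, 230–241.

Yuster, R. (2020). Perfect sequence covering arrays. *Des. Codes Cryptogr.* **88**, 585–593.

Yuster, R. (2021). Perfect and nearly perfect separation dimension of complete and random graphs. arXiv:2108.13662.

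Zhao, Y., Lin, D. K. J. and Liu, M.-Q. (2022). Optimal designs for order-of-addition experiments. *Comput. Statist. Data Anal.* **165**, 107320.
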